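# Absolute descent without coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucatelli Nunes proved that an augmented pseudocosimplicial object in a 2-category is of absolute descent if it has a coherent contraction. We show that all the coherence can be dropped: three 1-cells and six unrelated isomorphisms suffice. We then give a necessary and sufficient condition for absolute descent in any 2-category, and another in any $(n,1)$-category, $1\le n\le\infty$. Finally, in an idempotent complete $\infty$-category, every cosimplicial object that is contractible in the homotopy category has an absolute limit, even when no augmentation is given.

## 1. Introduction

### 1.1. Setting

Write an augmented cosimplicial object as
$$B=A^{-1}\xrightarrow{\ d\ }A^0\rightrightarrows A^1\ \cdots .$$
The cofaces are $d^i\colon A^{k-1}\to A^k$ for $0\le i\le k$, and $a^k\colon B\to A^k$ is the structure map. Our $A^k$ is $A(\mathsf{k+1})$ in [LN]. Universes are enlarged when necessary.

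In a 2-category $\mathcal H$, the diagram $A$ is a pseudofunctor. We suppress its constraints, except for the canonical isomorphism $\kappa\colon d^1d\Rightarrow d^0d$. For $\mathcal H=\mathbf{Cat}$, a *descent datum* is an object $x\in A^0$ with an isomorphism $\theta\colon d^1x\to d^0x$ such that
$$s^0\theta=1,\qquad d^1\theta=d^0\theta\circ d^2\theta .$$
The diagram is *effective* if the comparison $K\colon y\mapsto(dy,\kappa_y)$ from $B$ to descent data is an equivalence. In general, $A$ is effective if every $\mathcal H(T,A)$ is.

We say that $A$ is of *absolute descent* if $FA$ is effective for every pseudofunctor $F$ out of $\mathcal H$. It suffices to test strict 2-functors $F\colon\mathcal H\to\mathbf{Cat}$. Indeed, effectiveness is defined representably, and every pseudofunctor into $\mathbf{Cat}$ is equivalent to a strict one.

In an ordinary category, a *contraction in degrees $p,\dots,q$* is a family $r_k\colon A^k\to A^{k-1}$ with
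$$r_kd^0=1\quad(p\le k\le q),\qquad r_kd^i=d^{i-1}r_{k-1}\quad(p<k\le q,\ 1\le i\le k).\tag{1}$$
We allow $q=\infty$. We write $\operatorname{Ho}$ for the homotopy category. For a 2-category, its morphisms are the isomorphism classes of 1-cells.

### 1.2. Previous results

The main theorem of Lucatelli Nunes [LN, Theorem A] says that a *successor contraction* implies absolute descent. A successor contraction is a solution of (1) in all degrees $k\ge0$ up to specified invertible 2-cells. These cells must be part of a pseudonatural transformation and a modification. Coherent splittings of truncated diagrams appear earlier in the work of Le Creurer, Marmolejo and Vitale [LMV].

In $\infty$-categories, coherently split cosimplicial objects are absolute limit diagrams, by Lurie [HTT, Lemma 6.1.3.16] and Riehl–Verity [RV, Theorem 5.3.1]. So are their retracts, which include all objects with a successor contraction. Barr, Kennison and Raphael [BKR] compare the various strict notions of contractibility.

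In the *stable* case, a contraction in the homotopy category is enough, because the Bousfield–Kan spectral sequence collapses. That familiar argument needs the contraction to respect base points, which is not given in general.

For ordinary categories, Paré [Pa] characterized absolute limits by zigzags. In higher dimensions there is a formal reformulation through the Yoneda embedding, recalled in Lemma 6.

### 1.3. New results

Call a cone in an $\infty$-category $\mathcal C$ *$n$-absolute* if every functor from $\mathcal C$ to an $\infty$-category with $(n-1)$-truncated mapping spaces takes it to a limit cone. For $n=\infty$ the target is unrestricted, and we say *absolute*.

**Theorem 1 (coherence is unnecessary).**

(a) *Let $A$ be an augmented pseudocosimplicial object in any 2-category. Suppose there are 1-cells $r_k\colon A^k\to A^{k-1}$, for $k=0,1,2$, such that*
$$r_0d\cong1,\quad r_1d^0\cong1,\quad r_2d^0\cong1,\quad r_1d^1\cong dr_0,\quad r_2d^1\cong d^0r_1,\quad r_2d^2\cong d^1r_1 .$$
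*Then $A$ is of absolute descent. No equation between these isomorphisms is required.*

(b) *An augmented cosimplicial object in an $\infty$-category $\mathcal C$ is $n$-absolute if its image in $\operatorname{Ho}\mathcal C$ has a contraction in degrees $0,\dots,n$. Here $1\le n\le\infty$.*

This is strictly stronger than [LN, Theorem A]. Example 9 has a contraction in all degrees in the homotopy category, but has no successor contraction at all.

To state the exact condition in a 2-category, let $Q(Z)$ be the codescent category of $\mathcal H(A^\bullet,Z)$. It is obtained from the category $\mathcal H(A^0,Z)$ by adjoining an isomorphism $[h]\colon hd^1\to hd^0$ for each $h\colon A^1\to Z$, subject to these relations:

- (Q1) $[h']\circ\beta d^1=\beta d^0\circ[h]$ for every 2-cell $\beta\colon h\Rightarrow h'$.
- (Q2) $[xs^0]=1_x$ for $x\colon A^0\to Z$, and $[gd^1]=[gd^0]\circ[gd^2]$ for $g\colon A^2\to Z$.

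In (Q2), the constraints of $A$ are inserted as in the definition of a descent datum. Postcomposition makes $Q(Z)$ functorial in $Z$.

**Theorem 2 (exact criterion in a 2-category).** *$A$ is of absolute descent if and only if there are a 1-cell $r\colon A^0\to B$ with $rd\cong1_B$ and an isomorphism $w\colon dr\to1_{A^0}$ in $Q(A^0)$ such that*
$$[1_{A^1}]\circ d^1w=d^0w\circ\kappa r\qquad\text{in }Q(A^1).\tag{2}$$

When all higher cells are invertible, there is an exact criterion that involves only an ordinary category, whatever the dimension. Put $\mathcal E=\operatorname{Ho}(\mathcal C_{B/})$. For $z\colon B\to Z$, define a simplicial **set** by
$$\Phi(z)_k=\mathcal E(a^k,z).$$
Its $k$-simplices are the homotopy classes of factorizations of $z$ through $a^k$. As usual, $(-1)$-connected means nonempty and $\infty$-connected means weakly contractible.

**Theorem 3 (exact criterion in every dimension).** *For an augmented cosimplicial object $A$ in an $\infty$-category and $1\le n\le\infty$, the following are equivalent:*

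1. *$A$ is $n$-absolute.*
2. *$\Phi(z)$ is $(n-1)$-connected for every $z$.*
3. *$\Phi(a^m)$ is $m$-connected for every integer $m$ with $-1\le m<n$.*

*Conditions 1 and 2 are also equivalent for a cone $(a_i\colon B\to A_i)_{i\in I}$ of any shape, with $\Phi(z)=\operatorname{hocolim}_{I^{\mathrm{op}}}\mathcal E(a_i,z)$.*

The case $n=1$ recovers Paré's theorem.

For a 2-category whose 2-cells are all invertible, absolute descent is the same as 2-absoluteness in its Duskin nerve [Du]. This is because pseudofunctors correspond to functors of nerves, 1-truncated spaces are groupoids, and cosimplicial limits in the $(2,1)$-category of categories are descent categories. In such a 2-category, therefore, *absolute descent holds exactly when $\Phi(1_B)$ is nonempty, $\Phi(a^0)$ is connected and $\Phi(a^1)$ is simply connected.*

The last theorem removes the augmentation as well.

**Theorem 4 (existence of the limit).** *Let $A^\bullet$ be an unaugmented cosimplicial object in an $\infty$-category $\mathcal C$. Suppose its image in $\operatorname{Ho}\mathcal C$ has a contraction in all degrees $k\ge1$. Then:*

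- *$e=r_1d^1$ is an idempotent on $A^0$ in $\operatorname{Ho}\mathcal C$;*
- *$A^\bullet$ has a limit if and only if $e$ splits, and the limit is then absolute;*
- *the limit always exists if $\mathcal C$ is idempotent complete.*

The last assertion does not follow formally from the second, since homotopy idempotents of spaces need not split [FH]. As an application we obtain a monadicity criterion that can be checked in the homotopy category (Corollary 8).

To my knowledge, Theorems 1–4 are new apart from the special cases noted above. Section 6 shows that the criteria cannot be simplified in several natural ways. In particular, absolute descent is undecidable even in finite categories.

## 2. Contractions lift to the coslice

Let $\mathcal C$ be an $\infty$-category or a 2-category, and let $B$ be an object. Let $U\colon\mathcal E=\operatorname{Ho}(\mathcal C_{B/})\to\operatorname{Ho}\mathcal C$ be the forgetful functor.

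For a 2-category, the objects of $\mathcal E$ are the 1-cells out of $B$. A morphism $y\to z$ is a class of pairs $(f,\varphi\colon fy\cong z)$. Two pairs are identified if there is an invertible 2-cell $f\cong f'$ compatible with $\varphi$ and $\varphi'$.

The functor $U$ has the following property.

> **(L)** Let $g\colon x\to y$ and $f\colon x\to z$ be morphisms of $\mathcal E$. If $t\circ Ug=Uf$, then $t$ has a lift $\tilde t\colon y\to z$ with $\tilde tg=f$.

For a 2-category, choose an isomorphism $tg\cong f$ and equip $t$ with the composite $ty\cong tgx\cong fx\cong z$. For an $\infty$-category, lift a horn $\Lambda^2_0\subset\Delta^2$ along the left fibration $\mathcal C_{B/}\to\mathcal C$.

**Lemma 5.** *Let $d^i\colon a^{k-1}\to a^k$, for $p\le k\le q$ and $0\le i\le k$, be morphisms of $\mathcal E$ satisfying*
$$d^id^0=d^0d^{i-1}\colon a^{k-2}\to a^k\qquad(p<k\le q,\ 1\le i\le k).$$
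*Every contraction of their images in $\operatorname{Ho}\mathcal C$, in degrees $p,\dots,q$, lifts to a contraction in $\mathcal E$.*

*Proof.* By (L), lift each $r_k$ to a morphism $\tilde r_k$ with $\tilde r_kd^0=1$. We show that the other identities then hold automatically.

Fix $k>p$ and $1\le i\le k$. Put $f=\tilde r_kd^i$ and $g=d^{i-1}\tilde r_{k-1}$. Since $Uf=Ug$, property (L) with $t=1$ gives $\gamma$ with $f=\gamma g$. Now
$$fd^0=\tilde r_kd^0d^{i-1}=d^{i-1},\qquad gd^0=d^{i-1}.$$
Hence $\gamma d^{i-1}=d^{i-1}$, and so $f=\gamma d^{i-1}\tilde r_{k-1}=g$. ∎

## 3. Two-categories

This section uses no $\infty$-category theory.

### Proof of Theorem 1(a)

The hypothesis is preserved by pseudofunctors and by equivalences of diagrams. It therefore suffices to show that a strict diagram $A$ in $\mathbf{Cat}$ satisfying it is effective. By Lemma 5, we may assume that (1) holds in $\mathcal E$ in degrees $0,1,2$.

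For objects $y,y'$ of $B$, put $M(z)=\operatorname{Hom}(zy,zy')$. A pair $(f,\varphi)$ acts by
$$m\mapsto\varphi_{y'}\circ f(m)\circ\varphi_y^{-1}.$$
Identified pairs act in the same way, by naturality. So $M$ is a functor $\mathcal E\to\mathbf{Set}$. Likewise, $z\mapsto\operatorname{Aut}(zy)$ is a functor from $\mathcal E$ to groups. The identities (1) thus hold strictly on these sets and groups.

*$K$ is fully faithful.* A morphism $Ky\to Ky'$ is an element $m\in M(a^0)$ with $d^0m=d^1m$. Then
$$m=r_1d^0m=r_1d^1m=dr_0m,$$
so $K$ is full. It is faithful because $r_0d=1$.

*$K$ is essentially surjective.* For a descent datum $(x,\theta)$ we have
$$x\cong r_1d^0x\cong r_1d^1x\cong dr_0x.$$
Transporting $\theta$, we may assume $x=dy$. Then $\theta\in\operatorname{Aut}(a^1y)$. Put $t=r_1\theta\in\operatorname{Aut}(dy)$. Applying the homomorphism $r_2$ to $d^1\theta=d^0\theta\circ d^2\theta$ gives
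$$d^0t=\theta\circ d^1t.$$
So $t$ is an isomorphism from $Ky=(dy,1)$ to $(dy,\theta)$. ∎

### Proof of Theorem 2

The assignment $Q$ is a 2-functor $\mathcal H\to\mathbf{Cat}$. A 1-cell $f$ acts by postcomposition, with $[h]\mapsto[fh]$. A 2-cell $\varphi$ gives the transformation with components $\varphi x$, which is natural at $[h]$ by (Q1) applied to $\varphi h$.

By (Q2), the pair $u=(1_{A^0},[1_{A^1}])$ is a descent datum for $QA$. Equation (2) says exactly that $w$ is an isomorphism of descent data $K(r)\to u$.

Suppose for the moment only that $r$ and an isomorphism $w$ satisfy (2). Let $F\colon\mathcal H\to\mathbf{Cat}$ be a 2-functor, and let $\xi=(x,\theta)$ be a descent datum for $FA$. Define $\operatorname{ev}_\xi\colon Q(Z)\to F(Z)$ on objects, 2-cells and adjoined arrows by
$$g\mapsto F(g)x,\qquad\alpha\mapsto F(\alpha)_x,\qquad[h]\mapsto F(h)\theta.$$
Relation (Q1) is respected by naturality of $F(\beta)$, and (Q2) by the axioms for $\theta$. These functors are 2-natural in $Z$.

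Applying $\operatorname{ev}_\xi$ to (2) shows that $\operatorname{ev}_\xi(w)$ is an isomorphism of descent data $K(F(r)x)\to\xi$. It is natural in $\xi$. Indeed, a morphism $m\colon\xi\to\xi'$ gives a natural transformation $\operatorname{ev}_\xi\Rightarrow\operatorname{ev}_{\xi'}$ with components $F(g)m$. Writing $R(x,\theta)=F(r)x$, we obtain
$$KR\cong1,\qquad RK=F(rd).\tag{3}$$

If also $rd\cong1_B$, then (3) shows that $K$ is an equivalence for every $F$. This proves sufficiency.

Conversely, let $A$ be of absolute descent. Then $QA$ is effective, so $u\cong K(r)$ for some object $r$ of $Q(B)$. This gives $r\colon A^0\to B$ and $w$ satisfying (2). Now use (3) with $F=\mathcal H(B,-)$ to get
$$K(rd)=KRK(1_B)\cong K(1_B).$$
This $K$ is fully faithful, so $rd\cong1_B$. ∎

## 4. The criterion in every dimension

Let $\mathcal S$ be the $\infty$-category of spaces. A cone with vertex $B$ over $(A_i)_{i\in I}$ is a diagram $(a_i)$ in $\mathcal D=\mathcal C_{B/}$. Let $\pi\colon\mathcal D\to\mathcal E=\operatorname{Ho}\mathcal D$ be the projection. The object $o=1_B$ is initial in both $\mathcal D$ and $\mathcal E$. Put
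$$P(z)=\operatorname*{colim}_{I^{\mathrm{op}}}\operatorname{Map}_{\mathcal D}(a_i,z),\qquad \Phi(z)=\operatorname*{colim}_{I^{\mathrm{op}}}\pi_0\operatorname{Map}_{\mathcal D}(a_i,z),$$
with both colimits taken in $\mathcal S$. For $I=\Delta$, the second is the realization of the simplicial set in Theorem 3.

The next lemma is the usual Yoneda argument, which goes back to [Pa]. The content of Theorem 3 is that $P$ can be replaced by $\Phi$.

**Lemma 6.** *The cone is $n$-absolute if and only if every $P(z)$ is $(n-1)$-connected.*

*Proof.* Limits are detected by mapping spaces. So it suffices to test functors $G\colon\mathcal C\to\mathcal S$ with $(n-1)$-truncated values. The cone gives a map
$$\rho\colon R=\operatorname*{colim}_{I^{\mathrm{op}}}\operatorname{Map}(A_i,-)\longrightarrow\operatorname{Map}(B,-).$$
By Yoneda, $G(B)\to\lim G(A_i)$ is the map $\operatorname{Map}(\rho,G)$. Hence the cone is $n$-absolute if and only if $\tau_{\le n-1}\rho$ is an objectwise equivalence.

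Colimits of spaces are stable under pullback, so the fibre of $\rho$ over $z$ is $P(z)$. If all these fibres are $(n-1)$-connected, then $\tau_{\le n-1}\rho$ is an equivalence.

Conversely, suppose that $\tau_{\le n-1}\rho$ is an equivalence. Then $1_B$ lifts to $R(B)$, so $\rho$ has a section by Yoneda. Thus $\rho$ is surjective on all homotopy groups at base points in this section. It is injective on $\pi_k$ for $k<n$. The long exact sequence shows that $P(z)$ is $(n-1)$-connected. ∎

### Proof of Theorem 3

**1 ⇒ 2, for any shape.** Regard the cone as a cone in $\mathcal D$ with vertex $o$. Since $\mathcal D_{o/}\simeq\mathcal D$, it has the same functor $P$, and so it is $n$-absolute by Lemma 6. Its image in $\mathcal E$ is therefore $n$-absolute. The functor that Lemma 6 attaches to this image is $\Phi$. Hence every $\Phi(z)$ is $(n-1)$-connected.

**2 ⇒ 1, for any shape.** Let $\eta\colon P\to\Phi\pi$ be the natural map. For $G\colon\mathcal E\to\mathcal S$, the composite
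$$\operatorname{Map}(\Phi,G)\to\operatorname{Map}(\Phi\pi,G\pi)\xrightarrow{\eta^*}\operatorname{Map}(P,G\pi)$$
is an equivalence, since Yoneda identifies both ends with $\lim G(a_i)$. Consequently,
$$\text{every map }P\to G\pi\text{ factors through }\eta\text{ up to homotopy.}\tag{4}$$

Since $\Phi(o)$ is nonempty, so is $P(o)$. A point of $P(o)$ gives a map $*=\operatorname{Map}(o,-)\to P$. This makes $P$ a functor to pointed spaces.

Let $0\le k<n$, and assume inductively that every $P(z)$ is $(k-1)$-connected. Then $\tau_{\le k}P$ takes values in pointed, $(k-1)$-connected, $k$-truncated spaces. These form an $\infty$-category equivalent to an *ordinary* category: pointed sets for $k=0$, groups for $k=1$, and abelian groups for $k\ge2$ [HTT, Proposition 7.2.2.12]. Therefore $\tau_{\le k}P\simeq G\pi$ for some $G\colon\mathcal E\to\mathcal S$.

By (4), the truncation map $P(z)\to\tau_{\le k}P(z)$ factors through the $k$-connected space $\Phi(z)$. Its target is $k$-truncated, so it is null-homotopic. It is also bijective on $\pi_k$, so $P(z)$ is $k$-connected. This completes the induction, and Lemma 6 applies.

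**2 ⇒ 3** is immediate.

**3 ⇒ 2.** We use the method of acyclic models. Let $W(z)$ be the fat realization of $\Phi(z)$. It has one cell for each simplex, degenerate or not, and is homotopy equivalent to the usual realization. For $-1\le m<n$ we construct maps
$$c_z\colon\operatorname{Cone}(\operatorname{sk}_mW(z))\to W(z)$$
that extend the inclusion and are strictly natural in $z\in\mathcal E$.

For $m=-1$ the cone is a point. Choose a vertex of $\Phi(o)$ and take its image under the unique morphism $o\to z$.

Suppose the maps have been constructed for $m-1$. Let $\chi\colon\Delta^m\to W(a^m)$ be the cell of $1_{a^m}\in\Phi(a^m)_m$. Together with $c_{a^m}\circ\operatorname{Cone}(\chi|_{\partial\Delta^m})$, it defines a map
$$S^m=\Delta^m\cup\operatorname{Cone}(\partial\Delta^m)\to W(a^m).$$
By condition 3, this extends over $\operatorname{Cone}(\Delta^m)$. Fix an extension.

An $m$-cell of $W(z)$ is a morphism $\sigma\colon a^m\to z$. On its cone, define $c_z$ to be the fixed extension followed by $W(\sigma)$. Naturality at the previous stage shows that these maps glue, and the result is again natural.

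The inclusion of $\operatorname{sk}_mW(z)$ is thus null-homotopic. It is surjective on $\pi_j$ for $j\le m$, so $W(z)$ is $m$-connected for every $m<n$. ∎

### Proof of Theorem 1(b)

Lift the contraction to $\mathcal E$ by Lemma 5. Precomposition with $r_k$ gives maps $h\colon\Phi(z)_{k-1}\to\Phi(z)_k$ for $0\le k\le n$, where $\Phi(z)_{-1}$ is a point. They satisfy $d_0h=1$ and $d_ih=hd_{i-1}$ for $i\ge1$.

So $h\sigma$ is a cone on $\sigma$, compatibly with faces. These cones form a null-homotopy of $\operatorname{sk}_{n-1}W(z)\hookrightarrow W(z)$. Hence $\Phi(z)$ is $(n-1)$-connected, and Theorem 3 applies. ∎

**Remark.** The set $\mathcal E(y,z)$ is $\pi_0$ of a homotopy fibre of $\operatorname{Map}(Y,Z)\to\operatorname{Map}(B,Z)$. It is unchanged when both spaces are 1-truncated. Theorem 3 therefore shows that *a cone of any shape in an $\infty$-category is $n$-absolute if and only if its image in the homotopy $(2,1)$-category is $n$-absolute.* Example 11 shows that the ordinary homotopy category does not suffice.

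## 5. Removing the augmentation

**Lemma 7.** *Let $Y^\bullet$ be a cosimplicial space with a contraction in $\operatorname{Ho}\mathcal S$ in all degrees $k\ge1$. Then $\pi_0\lim Y^\bullet\to\pi_0Y^0$ is injective, with image $\{x:d^0x=d^1x\}$.*

*Proof.* We use Bousfield's obstruction theory for totalizations [Bo]. Lemma 5 is what makes the obstructions vanish.

Codegeneracies can be ignored when computing the limit [HTT, Lemma 6.5.3.7]. Represent $Y^\bullet$ by a strict diagram of topological spaces. The limit is then the space of sequences $y_k\colon\Delta^k\to Y^k$ in which the $i$-th face of $y_k$ is $d^iy_{k-1}$. In particular, the image lies in the stated set.

*Step 1: base points.* Let $x\in Y^0$, and let $\theta$ be any path from $d^1x$ to $d^0x$. For $i<j$, let $\theta_{ij}$ be its image in $Y^k$ under the injection $[1]\to[k]$ with image $\{i,j\}$.

Base $Y^k$ at $(d^0)^kx$. The cofaces $d^i\colon Y^{k-1}\to Y^k$ with $i<k$ preserve base points. Make $d^k$ pointed by means of the path $\theta_{k-1,k}$.

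For $k\ge2$, the identities $d^id^0=d^0d^{i-1}\colon Y^{k-2}\to Y^k$ hold in the pointed homotopy category. For $i<k$, all four maps are strictly pointed. For $i=k$, both sides carry the path $\theta_{k-1,k}$.

Apply Lemma 5 with $\mathcal C=\mathcal S$, $B=*$ and $p=1$. It makes the contraction pointed, so (1) holds on all homotopy groups. Put $\partial=\sum(-1)^id^i$. Then $r\partial+\partial r=1$ on $\pi_jY^k$ for $j\ge2$ and $k\ge1$. Hence
$$\omega\in\pi_jY^k,\ \partial\omega=0\quad\Longrightarrow\quad\omega=\partial r\omega\qquad(j\ge2,\ k\ge1).\tag{5}$$

*Step 2: correcting $\theta$ to a cocycle.* Compose paths from right to left, and put
$$c=\theta_{12}\theta_{01}\theta_{02}^{-1}\in\pi_1Y^2.$$
The pointed map $d^3$ includes conjugation by $\theta_{23}$. Hence, in $\pi_1Y^3$,
$$d^0c\cdot d^2c=\theta_{23}\theta_{12}\theta_{01}\theta_{03}^{-1}=d^3c\cdot d^1c .$$
Apply $r_3$, and put $t=r_2c\in\pi_1Y^1$. We obtain $c\cdot d^1t=d^2t\cdot d^0t$. Replacing $\theta$ by $t^{-1}\theta$ replaces $c$ by
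$$(d^0t)^{-1}(d^2t)^{-1}\,c\;d^1t=1.$$
So $x=y_0$ extends to $(y_0,y_1,y_2)$. From now on, use Step 1 with the corrected path.

*Step 3: existence.* Suppose $y_0,\dots,y_k$ are given, with $k\ge2$. They define compatible maps $\operatorname{sk}_k\Delta^m\to Y^m$ for all $m$. For $m=k+1$, this map is the obstruction $\omega\in\pi_kY^{k+1}$ to the existence of $y_{k+1}$.

The alternating sum of the boundaries of the facets of $\Delta^{k+2}$ vanishes in $\pi_k(\operatorname{sk}_k\Delta^{k+2})$, by Hurewicz. Thus $\partial\omega=0$. Changing $y_k$ relative to its boundary by $\beta\in\pi_kY^k$ changes $\omega$ by $\pm\partial\beta$. By (5), we can change $y_k$ alone so that $y_{k+1}$ exists. Each term is changed at most once, so the process gives a point of the limit over $x$.

*Step 4: uniqueness.* Let $y,y'$ be points of the limit, and let $H_0$ be a path from $y_0$ to $y'_0$. Use Step 1 with $(x,\theta)=(y_0,y_1)$. We construct compatible homotopies $H_k\colon\Delta^k\times[0,1]\to Y^k$ from $y_k$ to $y'_k$.

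Transported along $H_0$, the path $y'_1$ becomes $g\theta$ for some $g\in\pi_1Y^1$. Both $\theta$ and $g\theta$ are cocycles, so $d^0g\cdot d^2g=d^1g$. Applying $r_2$ gives $g\cdot d^1t=d^0t$, where $t=r_1g$. This says that $H_1$ exists once $H_0$ is replaced by $H_0t$.

Now suppose $H_0,\dots,H_{k-1}$ are given, with $k\ge2$. The obstruction to $H_k$ is the class $\omega\in\pi_kY^k$ of the resulting map on $\partial(\Delta^k\times[0,1])$. The data, including $y_{k+1}$ and $y'_{k+1}$, also define a map to $Y^{k+1}$ from the $(k-1)$-connected complex
$$\Delta^{k+1}\times\{0,1\}\ \cup\ \operatorname{sk}_{k-1}\Delta^{k+1}\times[0,1].$$
As in Step 3, Hurewicz gives $\partial\omega=0$.

Changing $H_{k-1}$ relative to its boundary by $\beta\in\pi_kY^{k-1}$ changes $\omega$ by $\pm\partial\beta$. By (5), we can arrange that $H_k$ exists. Again each term is changed at most once, so we obtain a path from $y$ to $y'$. ∎

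### Proof of Theorem 4

In $\operatorname{Ho}\mathcal C$ we have
$$d^0e=r_2d^1d^1=r_2d^2d^1=d^1e.$$
Applying $r_1$ gives $e=e^2$. Similarly, $d^0x=d^1x$ implies $x=ex$. So, under any functor to sets, the equalizer of $d^0$ and $d^1$ is the fixed set of $e$.

Let $R=\operatorname{colim}\operatorname{Map}(A^\bullet,-)$ in $\operatorname{Fun}(\mathcal C,\mathcal S)$. For every $G\colon\mathcal C\to\mathcal S$, Lemma 7 gives a bijection
$$\pi_0\operatorname{Map}(R,G)=\pi_0\lim G(A^\bullet)\ \cong\ \{x\in\pi_0G(A^0):ex=x\},\tag{6}$$
natural in $G$. By the Yoneda lemma in $\operatorname{Ho}\operatorname{Fun}(\mathcal C,\mathcal S)$, the object $R$ is a retract of $\operatorname{Map}(A^0,-)$ that splits the idempotent induced by $e$.

If $e$ splits through $B$, uniqueness of splittings gives $R\simeq\operatorname{Map}(B,-)$. If $\mathcal C$ is idempotent complete, corepresentable functors are closed under retracts, so again $R\simeq\operatorname{Map}(B,-)$ for some $B$.

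In either case, the colimit cocone of $R$ comes from a cone in $\mathcal C$ with vertex $B$, because the Yoneda embedding is fully faithful. For this cone, $G(B)\to\lim G(A^\bullet)$ is an equivalence for every $G$. So it is an absolute limit cone.

Conversely, suppose $A^\bullet$ has a limit $L$. Taking $G=\operatorname{Map}(Z,-)$ in (6) shows that $L$ is the equalizer of $e$ and $1$ in $\operatorname{Ho}\mathcal C$. Hence $e$ splits. ∎

**Corollary 8.** *Let $U\colon\mathcal M\to\mathcal C$ be a functor of $\infty$-categories with left adjoint $L$, and let $\mathcal M$ be idempotent complete. Suppose the counit $\varepsilon\colon LU\to1$ has a section $\sigma$ that is natural merely on $\operatorname{Ho}\mathcal M$. Then $U$ is monadic.*

*Proof.* By the Barr–Beck–Lurie theorem [HA, Theorem 4.7.3.5], it suffices to show that $U$ is conservative and that $U$-split simplicial objects have colimits preserved by $U$.

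In $\operatorname{Ho}\mathcal M$, every morphism $f$ is a retract of $LUf$. So $U$ is conservative.

If $UX_\bullet$ has extra degeneracies $h_k\colon UX_{k-1}\to UX_k$, then the morphisms $\varepsilon\circ Lh_k\circ\sigma$, for $k\ge1$, satisfy the dual of (1) in $\operatorname{Ho}\mathcal M$. This follows from naturality of $\varepsilon$ and $\sigma$. By the dual of Theorem 4, $X_\bullet$ has an absolute colimit. ∎

Ramzi [Ram] proved related results for separable algebras in additive $\infty$-categories. Corollary 8 needs no additivity.

## 6. Sharpness

Each example is an augmented simplicial object, regarded as a cosimplicial object by reversing 1-cells.

### Example 9: an incoherent contraction that cannot be made coherent

Let $V=\{\bot,u_0,u_1,v_0,v_1\}$, ordered by $\bot<u_i<v_j$. The group $\mathbb Z/2$ acts by adding to the indices and fixing $\bot$.

Define a groupoid $X_k$ whose objects are the chains $(p_0\le\dots\le p_k)$ in $V$. A morphism $(p_i)\to(q_i)$ is a tuple $(g_i)\in(\mathbb Z/2)^{k+1}$ with $g_ip_i=q_i$. The tuple is required to be constant unless every $p_i$ is $\bot$. Reindexing makes $X$ a strict simplicial groupoid. Put $X_{-1}=*$.

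*There is a contraction in the homotopy category.* Define $h\colon X_{k-1}\to X_k$ on objects by $\sigma\mapsto(\bot,\sigma)$. On automorphisms of $(\bot,\dots,\bot)$, prepend $0$ to the tuple. On all other morphisms, extend the constant tuple.

Then $d_0h=1$. For $i\ge1$, the functors $d_ih$ and $hd_{i-1}$ agree on objects and on automorphisms of $(\bot,\dots,\bot)$. All other objects have trivial automorphism group, so the two functors are isomorphic. By Theorem 1, $X$ is of absolute descent.

*There is no successor contraction.* Such a contraction would be a pseudonatural transformation $h\colon X_\bullet\to X_{\bullet+1}$ to the décalage, with an invertible modification $d_0h\cong1$.

The augmentation of the décalage is the first-vertex map $\lambda\colon X_{\bullet+1}\to X_0$. Pseudonaturality therefore gives an invertible modification from $\lambda h$ to the constant map at a vertex. The edge $h(\bot)$ ends at $\bot$, so that vertex is $\bot$.

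Let $Y\subset X$ be the full simplicial subgroupoid of chains avoiding $\bot$. Then $h$ takes $Y$ into the full subgroupoid of chains $(\bot,\sigma)$ with $\sigma\in Y$. On this subgroupoid, $d_0$ is an isomorphism onto $Y$. So $h|_Y$ is isomorphic, by a modification, to the strict map $\sigma\mapsto(\bot,\sigma)$.

Now compose with $\lambda$. The strict map from $Y$ to the one-object groupoid $\operatorname{Aut}(\bot)=\mathbb Z/2$ that sends a constant tuple $g$ to $g$ is then isomorphic, by a modification, to the trivial map. The components $c(\sigma)\in\mathbb Z/2$ of this modification satisfy
$$c(g\sigma)=c(\sigma)+g,\qquad c(d_i\sigma)=c(\sigma).$$
The first equation is naturality and the second is the modification axiom. The edges $u_0<v_0$ and $u_1<v_0$ give
$$c(u_0)=c(v_0)=c(u_1)=c(u_0)+1,$$
a contradiction.

This argument uses only degrees at most $2$, so truncated coherent contractions are excluded too. Successor contractions pass to retracts, so $X$ is not a retract of an object that has one.

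### Example 10: non-invertible 2-cells are needed in Theorem 2

Let $X_0=\{0<1<2<\dots<\infty\}$, and declare $\infty$ to be odd. Let $X_k\subset X_0^{k+1}$ be the poset of tuples whose entries have the same parity, with the product order. Put $X_{-1}=*$. We work in $\mathcal H=\mathbf{Pos}^{\mathrm{op}}$, with pointwise inequalities as 2-cells.

Suppose $f\le g\colon Z\to X_0$ have the same parity everywhere. Relation (Q1) for $(f,f)\le(f,g)$ identifies the arrow $f\le g$ of $Q(Z)$ with $[(f,g)]$. So this arrow is invertible.

Let $p(x)$ be the least odd element that is at least $x$, and let $q(x)=x+2$. In $Q(X_0)$ we have arrows
$$\mathrm{id}\to p\to q\to\infty.$$
The composites $\mathrm{id}\to q$ and $p\to\infty$ are invertible. Hence all three arrows are invertible, and so is their composite $v\colon\mathrm{id}\to\infty$.

Relation (Q1) for $\mathrm{id}_{X_1}\le(\infty,\infty)$ gives $d^0v\circ[1]=d^1v$. Thus $r=\infty$ and $w=v^{-1}$ satisfy Theorem 2, and $X$ is of absolute descent.

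Discarding the non-invertible 2-cells leaves the ordinary category $\mathbf{Pos}^{\mathrm{op}}$, where absolute descent fails. The functor $\mathbf{Set}(-,\{0,1\})$ gives a vertex with two elements and a descent object with four. So no criterion that uses only invertible 2-cells can characterize absolute descent in general 2-categories.

### Example 11: the coslice is needed in Theorem 3

Let $T$ be a finite simplicial set modelling the trefoil complement, with a meridian circle $M\subset T$. The quotient $T/M$ is acyclic. It is simply connected because the meridian normally generates $\pi_1T$. So it is contractible.

Regard $T$ and $M$ as levelwise discrete simplicial spaces, and form the pushout $X=T\sqcup_M\operatorname{const}|M|$. Then
$$X_k\simeq(T_k\setminus M_k)\sqcup S^1,\qquad\operatorname{colim}X\simeq|T|.$$
The meridian generates $H_1T\cong\mathbb Z$, so there is a retraction $|T|\to|M|=S^1$. Use it to augment $X$.

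Let $\mathcal C$ be the opposite of the $\infty$-category of 1-types with finitely many components. Since $\pi_1T$ is nonabelian, the cone is not 2-absolute in $\mathcal C$.

Its image in $\operatorname{Ho}\mathcal C$, however, is $\infty$-absolute. For connected $Z$, the fibre of $[Z,X_\bullet]\to[Z,S^1]$ is $T/M$ over the null class and a point over every other class. For general $Z$, the fibres are finite products of these. All are contractible, so Theorem 3 applies in $\operatorname{Ho}\mathcal C$.

Thus passage to the homotopy category does not reflect absolute descent in general. Theorem 1 depends on the particular form of the identities (1).

### Example 12: absolute descent is undecidable

Let $T$ be the simplicial set of a finite ordered simplicial complex, augmented by a point, and work in $\mathbf{FinSet}^{\mathrm{op}}$. For a finite set $Z$, the simplicial set $\Phi(Z)$ is the power $T^Z$. By Theorem 3, the diagram is $n$-absolute exactly when $T$ is $(n-1)$-connected. In particular, it is of absolute descent exactly when $T$ is simply connected.

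The definition of descent and the proof of Theorem 2 use only degrees at most $2$. By that theorem, the answer is unchanged in the finite full subcategory on $*,T_0,T_1,T_2$.

From a finite group presentation one can effectively construct a connected $T$ with that fundamental group. Triviality of finitely presented groups is undecidable, by the Adian–Rabin theorem [Rab]. Hence *no algorithm decides whether a given 2-truncated augmented cosimplicial object in a finite category is of absolute descent.*

The existence of a splitting of a fixed finite shape in a finite category can be decided by exhaustive search. So no finite list of such shapes characterizes absolute descent. In particular, the size of the word $w$ in Theorem 2, together with the derivations that verify its properties, has no computable bound.

## References

- [BKR] M. Barr, J. F. Kennison, R. Raphael, *Contractible simplicial objects*, Comment. Math. Univ. Carolin. 60 (2019), 473–495.
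- [Bo] A. K. Bousfield, *Homotopy spectral sequences and obstructions*, Israel J. Math. 66 (1989), 54–104.
- [Du] J. W. Duskin, *Simplicial matrices and the nerves of weak n-categories I: nerves of bicategories*, Theory Appl. Categ. 9 (2002), 198–308.
- [FH] P. Freyd, A. Heller, *Splitting homotopy idempotents II*, J. Pure Appl. Algebra 89 (1993), 93–106.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton, 2009.
- [LMV] I. J. Le Creurer, F. Marmolejo, E. M. Vitale, *Beck's theorem for pseudo-monads*, J. Pure Appl. Algebra 173 (2002), 293–313.
- [LN] F. Lucatelli Nunes, *Absolute descent and the Bénabou–Roubaud theorem*, arXiv:2611.01654.
- [Pa] R. Paré, *On absolute colimits*, J. Algebra 19 (1971), 80–95.
- [Rab] M. O. Rabin, *Recursive unsolvability of group theoretic problems*, Ann. of Math. 67 (1958), 172–194.
- [Ram] M. Ramzi, *Separability in homotopical algebra*, arXiv:2305.17236.
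- [RV] E. Riehl, D. Verity, *The 2-category theory of quasi-categories*, Adv. Math. 280 (2015), 549–642.
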